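\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{\ensuremath{\mathsf{SW}}}

\title{Short Proofs of List Decoding Bounds for Binary Codes\\ with Noiseless Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a code with \emph{noiseless feedback}, the sender sees each received bit before choosing the next one. Gupta and Zhang proved that such codes have $2$-list decoding radius exactly $\frac37$, and $\ell$-list decoding radius at most $\frac12-\frac1{2^{\ell+2}-2}$.

We give short, self-contained proofs of both statements. Our analysis of the code achieving $\frac37$ tracks a single product, with one factor for each message. It lowers the block length needed for $k$-bit messages and radius $\frac37-\eps$ from $O(k/\eps^3)$ to $O(k/\eps^2)$. The same argument achieves radius $\frac12-\frac1{4\ell+6}$ for every $\ell\ge2$, which separates the asymptotics of list decoding with and without feedback.
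\end{abstract}

\section{Introduction}

Alice holds a message $x\in\{0,1\}^k$ and sends $n$ bits to Bob, of which an adversary may flip a fraction $r$. After each transmission, Alice is told which bit arrived. Berlekamp~\cite{Berlekamp64} showed that this feedback raises the unique decoding radius from $\frac14$ to $\frac13$.

In list decoding, Bob only has to name $\ell$ candidates, one of which is $x$. Without feedback, the best radius for this task is $\frac12-\Theta(\ell^{-1/2})$~\cite{Blinovsky86}. With feedback, Gupta and Zhang~\cite{GZ25} proved an upper bound for every $\ell$ and matched it for $\ell=2$, through a delicate analysis of a code of Spencer and Winkler~\cite{SW92}. In this paper, we show that both bounds have short proofs.

\subsection{Results and Further Discussion}

We first reprove the upper bound.

\begin{theorem}[{\cite[Theorem 1.1]{GZ25}}]\label{thm:upper}
For every $\ell\ge1$, an $\bigl(\ell,\frac12-\frac1{2^{\ell+2}-2}\bigr)$-list feedback code does not exist.
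\end{theorem}

The adversary we use is essentially that of Gupta and Zhang, and only the accounting is new. We ask how many rounds she needs to secure $\ell+1$ candidates, and this quantity satisfies a one-line recursion.

Our main contribution is a new proof of the matching lower bound for $\ell=2$. We write \SW{} for the Spencer--Winkler code, which is defined in Section~\ref{sec:sw}.

\begin{theorem}[{cf.\ \cite[Theorems 1.2 and 4.2]{GZ25}}]\label{thm:lower}
For every $\eps\in(0,1]$, the code \SW{} with any length $n\ge4k/\eps^2$ is a $\bigl(2,\frac37-\eps\bigr)$-list feedback code.
\end{theorem}

The only earlier proof we know of is the one in~\cite{GZ25}, which takes $n=\Theta(k/\eps^3)$. It passes to an auxiliary game on all quadruples of messages, matches the quadruples by a case analysis on parities, and bounds a truncated exponential potential by further cases. A separate induction then compares the gaps between the four most likely messages.

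Two observations remove these steps.
\begin{itemize}
\item Give each message $x$ a multiplicative weight $w(x)$ and track $\prod_x(1+w(x))$. The expansion of this product has a term for every set of messages, so it controls all quadruples. Yet it can be bounded by pairing each message with its neighbor.
\item Apply the resulting inequality at the last time the third and fourth most likely messages are tied. No comparison of gaps is then needed.
\end{itemize}
Since the product sees sets of every size, the argument extends to longer lists.

\begin{theorem}\label{thm:general}
For every $\ell\ge2$ and $\eps\in(0,1]$, the code \SW{} with any length $n\ge4k/\eps^2$ is an $\bigl(\ell,\frac12-\frac1{4\ell+6}-\eps\bigr)$-list feedback code.
\end{theorem}

Thus feedback shrinks the distance to $\frac12$ from $\Theta(\ell^{-1/2})$ to $O(1/\ell)$. Such a separation was asked for in~\cite[Section 1.1]{GZ25}. We do not settle the conjecture made there that the distance is exponentially small in $\ell$. We also do not revisit their separate attack showing that \SW{} has $3$-list decoding radius at most $\frac{31}{67}$.

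\subsection{Related Works}

\paragraph{Codes with feedback.}
Feedback coding is equivalent to the R\'enyi--Ulam game of searching with lies, which is surveyed in~\cite{Pelc02}. Spencer and Winkler~\cite{SW92} introduced the alternating strategy studied here and showed that it attains the threshold $\frac13$.

Several of our ingredients come from earlier work. The weights are the usual ones of the multiplicative weights method (see, e.g., \cite{LW94}). Charging an object that stays still to an earlier one that moves is the idea behind the alternating strategy, and it is applied to quadruples in~\cite{GZ25}. Up to the error term, the case $j=4$ of our Lemma~\ref{lem:sum} is Lemma 4.5 of~\cite{GZ25}, and the observation in our Lemma~\ref{lem:notie} appears in their final argument. We prove everything that we use.

\paragraph{List decoding.}
List decoding is due to Elias~\cite{Elias57} and Wozencraft~\cite{Wozencraft58}, and Shayevitz~\cite{Shayevitz09} first studied it in the presence of feedback. Joshi et al.~\cite{JMZBJ25} use feedback to list decode efficiently at rates near capacity. Their lists have large constant size, whereas our concern is the radius for a prescribed list size.

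\section{Definitions}

\begin{definition}[List feedback code]
An \emph{$(\ell,r)$-list feedback code} consists of a protocol of some length $n=n(k)$ for each $k\in\mathbb N$. Each of Alice's $n$ bits is a function of her input $x\in\{0,1\}^k$ and of the bits Bob has received so far. From the received word, Bob computes a list of at most $\ell$ messages. The list must contain $x$ whenever at most $rn$ bits were flipped.
\end{definition}

\paragraph{The coin game.}
Following~\cite{SW92,GZ25}, we represent the $K=2^k$ messages by coins, all starting at position $0$. In each round, Bob splits the coins into two sets, according to the bit Alice would send next. The adversary, Eve, decides which bit is received. The coins that agree with this bit \emph{stay}, and the others \emph{move} up by $1$.

The position of a coin is the number of flips needed to explain the received word if that coin is Alice's input. Hence a strategy for Bob gives an $(\ell,r)$-list feedback code exactly when, however Eve plays, at most $\ell$ coins finish at positions $\le rn$.

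\paragraph{Notation.}
We write $\pos_t(x)$ for the position of coin $x$ after $t$ rounds. We rank the coins by increasing position, breaking ties lexicographically, and write
\[
p_t(1)\le p_t(2)\le\dots\le p_t(K)
\]
for the sorted positions, with $p_t(K+1)=\infty$. Each $p_t(i)$ is nondecreasing in $t$. Bob's goal is $p_n(\ell+1)>rn$.

\section{Upper Bound}

In this section we prove Theorem~\ref{thm:upper}. Eve wants $\ell+1$ coins to stay many times each. She sides with the majority until one coin has stayed often enough, and then recurses on the better half of the others. This halves both the work left and the speed at which she does it.

\begin{lemma}\label{lem:demand}
Let $\ell\ge0$. Suppose that $2^{\ell+1}-1$ coins are given nonnegative integer \emph{demands} with total $N$, and that a positive demand drops by $1$ whenever its coin stays. However Bob plays, Eve can bring $\ell+1$ of the demands to zero within $N/2^\ell$ rounds.
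\end{lemma}

\begin{proof}
We induct on $\ell$. While all the demands are positive, Eve lets the set containing the majority of these coins stay, which lowers the total by at least $2^\ell$ per round. So after some $s\ge0$ rounds one demand is zero, and the total $N'$ satisfies $0\le N'\le N-2^\ell s$. If $\ell=0$, we are done.

Otherwise, among the other $2(2^\ell-1)$ coins, take the $2^\ell-1$ with the smallest demands. Their total is at most $N'/2$. By induction, Eve brings $\ell$ of these demands to zero within $(N'/2)/2^{\ell-1}=N'/2^\ell$ further rounds. In all, she uses at most $s+N'/2^\ell\le N/2^\ell$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M=2^{\ell+1}-1$ and take $k\ge\ell+2$, so that $K>2M$. Fix any length $n\ge1$ (for $n=0$, Eve has already won), and extend Bob's strategy arbitrarily beyond round $n$. Put $A=\lceil2^\ell n/M\rceil$.

In the first round, Eve lets the larger set stay. She then picks $M$ of its coins and gives each of them demand $A-1$. The total is $M(A-1)<2^\ell n$, so by Lemma~\ref{lem:demand} she meets $\ell+1$ of the demands in fewer than $n$ further rounds. Thus $\ell+1$ coins each stay in at least $A$ of the first $n$ rounds, and
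\[
p_n(\ell+1)\le n-A\le\frac{2^\ell-1}{2^{\ell+1}-1}\,n=\Bigl(\frac12-\frac1{2^{\ell+2}-2}\Bigr)n.\qedhere
\]
\end{proof}

\section{Optimal 2-List Feedback Codes}

In this section we prove Theorem~\ref{thm:lower}.

\subsection{The Spencer--Winkler Coin Game}\label{sec:sw}

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Protocol \SW{}~\cite{SW92}.} In every round, Bob puts the coins of odd rank in one set and the coins of even rank in the other.}}
\end{center}

The one property we need is that, of any two coins of consecutive ranks, exactly one moves. From now on, Bob plays \SW{} and Eve plays arbitrarily. We fix $\eps\in(0,1]$ and assume
\[
\delta=\eps/2,\qquad n\ge4k/\eps^2=k/\delta^2.
\]

\subsection{Two Inequalities}

The first inequality says that the lowest coins cannot all lag far behind $t/2$. The idea is that a coin which stays is paid for by the coin ranked just before it, which moves. Only the first coin has nobody to pay for it.

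\begin{lemma}\label{lem:sum}
For $4\le j\le K$ and $0\le t\le n$,
\[
p_t(1)+2\bigl(p_t(2)+\dots+p_t(j)\bigr)\ge(j-1)t-3j\delta n.
\]
\end{lemma}

\begin{proof}
Give each coin initial weight $1/K$. Multiply its weight by $1+\delta$ when it stays and by $1-\delta$ when it moves, so that lower coins are heavier. That is, let
\[
w_t(x)=\frac1K(1+\delta)^{t-\pos_t(x)}(1-\delta)^{\pos_t(x)},
\qquad\text{and set}\qquad
\Phi_t=\prod_x\bigl(1+w_t(x)\bigr).
\]
We claim that
\begin{equation}\label{eq:potential}
\Phi_t\le e\,(1+\delta)^{t-p_t(1)}.
\end{equation}

For $t=0$, this says $(1+1/K)^K\le e$. In round $t+1$, pair each staying coin of rank $i\ge2$ with the coin of rank $i-1$, which moves. These pairs are disjoint. If the moving coin of a pair has weight $a$ and the staying coin has weight $b$, then $a\ge b$, and so
\[
\bigl(1+(1-\delta)a\bigr)\bigl(1+(1+\delta)b\bigr)
=(1+a)(1+b)-\delta(a-b)-\delta^2ab\le(1+a)(1+b).
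\]
Thus the contribution of a pair to $\Phi$ does not increase, and neither does that of an unpaired moving coin. This accounts for every coin except the first, in the event that it stays.

If the first coin moves, then $\Phi_{t+1}\le\Phi_t$, and the exponent $t-p_t(1)$ does not decrease. If it stays, then $\Phi_{t+1}\le(1+\delta)\Phi_t$, and the exponent grows by $1$. This proves~\eqref{eq:potential} by induction.

On the other hand, $\Phi_t$ is at least the product of the weights of the first $j$ coins. Since $1-\delta=(1-\delta^2)/(1+\delta)$ and all positions are at most $n$, this gives
\begin{equation}\label{eq:below}
\Phi_t\ge K^{-j}(1-\delta^2)^{jn}(1+\delta)^{jt-2(p_t(1)+\dots+p_t(j))}.
\end{equation}
Let $D=(j-1)t-p_t(1)-2(p_t(2)+\dots+p_t(j))$. Comparing~\eqref{eq:potential} with~\eqref{eq:below} and taking logarithms,
\[
D\ln(1+\delta)\le1+jk\ln2+jn\ln\frac1{1-\delta^2}\le jk+\frac43j\delta^2n\le\frac73j\delta^2n.
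\]
Here we used $jk\ge4$, then $\ln\frac1{1-\delta^2}\le\frac{\delta^2}{1-\delta^2}\le\frac43\delta^2$, and then $k\le\delta^2n$. Finally, $\ln(1+\delta)\ge\frac45\delta$ on $[0,\frac12]$ by concavity, so $D\le3j\delta n$.
\end{proof}

The second inequality says that two consecutive positions advance together at full speed, except in rounds that begin with the higher one tied with the next.

\begin{lemma}\label{lem:notie}
Let $1\le\ell<K$ and $0\le s\le n$. If $p_t(\ell+1)<p_t(\ell+2)$ for all $t$ with $s<t<n$, then
\[
p_n(\ell)+p_n(\ell+1)\ge p_s(\ell)+p_s(\ell+1)+(n-s-1).
\]
\end{lemma}

\begin{proof}
Let $s<t<n$. Positions are integers, so in round $t+1$ none of the first $\ell+1$ coins can pass a coin outside this group. Hence $p_{t+1}(\ell)+p_{t+1}(\ell+1)$ is the largest sum of two new positions within the group. One of the coins that had ranks $\ell$ and $\ell+1$ moves, so this largest sum is at least $p_t(\ell)+p_t(\ell+1)+1$. Now add over $t$, and use that sorted positions never decrease.
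\end{proof}

\subsection{The $(2,\frac37-\eps)$-List Decodability of \SW}

We use Lemma~\ref{lem:sum} up to the last tie between the third and fourth coins, and Lemma~\ref{lem:notie} after it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $K\le2$, Bob lists every message, so assume $k\ge2$. Let $s\le n$ be the last time at which $p_s(3)=p_s(4)$. Such a time exists, because all coins are tied at time $0$. By Lemma~\ref{lem:sum} with $j=4$,
\[
3p_s(2)+4p_s(3)\ge p_s(1)+2p_s(2)+2p_s(3)+2p_s(4)\ge3s-12\delta n.
\]
By Lemma~\ref{lem:notie} with $\ell=2$, it follows that
\begin{align*}
7p_n(3)&\ge3\bigl(p_n(2)+p_n(3)\bigr)+p_n(3)\\
&\ge3p_s(2)+4p_s(3)+3(n-s-1)\\
&\ge3n-3-12\delta n.
\end{align*}
Since $\delta n\ge k/\delta\ge4$, the last expression exceeds $3n-14\delta n=(3-7\eps)n$. Therefore $p_n(3)>\bigl(\frac37-\eps\bigr)n$, as required.
\end{proof}

Together with the case $\ell=2$ of Theorem~\ref{thm:upper}, this shows that the $2$-list decoding radius is exactly $\frac37$.

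\section{Spencer--Winkler Gives $\bigl(\ell,\frac12-\frac1{4\ell+6}-\eps\bigr)$-List Feedback Codes}

For longer lists, we repeat the last argument with different coefficients. Note that $\frac12-\frac1{4\ell+6}=\frac{\ell+1}{2\ell+3}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $K\le\ell$, Bob lists every message. If $K=\ell+1$, then one of the two highest coins moves in every round, so the sum of the two largest positions is at least $n$ at the end, and $p_n(\ell+1)\ge n/2$. So assume $K\ge\ell+2$, which gives $k\ge2$ and $\delta n\ge4$.

Let $s\le n$ be the last time at which $p_s(\ell+1)=p_s(\ell+2)$, and write $a=p_s(\ell)$ and $b=p_s(\ell+1)$. Using $\ell\ge2$ and $a\le b$, and then Lemma~\ref{lem:sum} with $j=\ell+2$, we get
\[
(\ell+1)a+(\ell+2)b\ge(2\ell-1)a+4b\ge(\ell+1)s-3(\ell+2)\delta n.
\]
Lemma~\ref{lem:notie} now yields
\begin{align*}
(2\ell+3)\,p_n(\ell+1)&\ge(\ell+1)(a+b+n-s-1)+b\\
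&\ge(\ell+1)n-(\ell+1)-3(\ell+2)\delta n\\
&>(\ell+1)n-(4\ell+6)\delta n,
\end{align*}
where the last step uses $\ell+1<\ell\delta n$. Dividing by $2\ell+3$ gives $p_n(\ell+1)>\bigl(\frac{\ell+1}{2\ell+3}-\eps\bigr)n$.
\end{proof}

\end{document}
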